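# Occupation Time Fluctuations of Interacting Branching Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove functional limit theorems for occupation times of critical branching systems on $\mathbb Z^d$ in which both the jump rate and the branching rate of a particle depend on the number of particles at its site. The jumps may be anisotropic and heavy-tailed, and the interaction need not be weak. At every density and for every local observable we find the three regimes known for independent particles: Brownian limits in large and critical dimensions, and sub-fractional or fractional Brownian limits in intermediate dimensions. The main step is a Boltzmann–Gibbs principle proved without duality, reversibility or a formula for the equilibrium. It also shows that, in intermediate and critical dimensions, the equilibrium rescales to an operator-scaling Gaussian field.

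## 1. Introduction

Let $\eta_t(x)$ be the number of particles at $x\in\mathbb Z^d$ at time $t$. A site holding $k$ particles sends one away at rate $g(k)$, with a displacement of law $p$. It gains a particle at rate $\sigma(k)/2$ and loses one at the same rate. The generator is
$$
\mathcal LF(\eta)=\sum_{x,y}p(y-x)g(\eta(x))\,[F(\eta-1_x+1_y)-F(\eta)]+\sum_x\frac{\sigma(\eta(x))}2\,[F(\eta+1_x)+F(\eta-1_x)-2F(\eta)].\tag{1.1}
$$
For linear $g$ and $\sigma$ this is critical binary branching random walk. We assume only that $g(0)=\sigma(0)=0$ and that, for all $k\ge0$,
$$
0<c_1\le g(k+1)-g(k)\le c_2,\qquad|\sigma(k+1)-\sigma(k)|\le c_2,\qquad\sigma(k+1)>0.\tag{1.2}
$$
The law $p$ is symmetric, generates $\mathbb Z^d$, and has $p(0)=0$. Let $\alpha_1,\dots,\alpha_d\in(0,2]$, $H=\mathrm{diag}(1/\alpha_k)$ and $\psi(z)=1-\sum_xp(x)\mathrm e^{i\langle z,x\rangle}$. We require
$$
\lim_{z\to0}\psi(z)/\psi_0(z)=1,\qquad\psi_0(t^Hz)=t\,\psi_0(z)\quad(t>0),\tag{1.3}
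$$
where $\psi_0$ is continuous and positive off the origin. Examples are simple random walk, isotropic stable tails, and $\psi_0(z)=\sum_k|z_k|^{\alpha_k}$. Throughout,
$$
a=\sum_{k=1}^d\frac1{\alpha_k}>1 .
$$
For simple random walk $a=d/2$.

The study of occupation times of critical branching systems goes back to Cox and Griffeath [7]. Bojdecki, Gorostiza and Talarczyk [4, 5] found the functional limits in intermediate, critical and large dimensions, and Miłoś [15] treated the equilibrium start. Li and Xiao [12] allowed anisotropic motion and a weakly degenerate branching law. They showed that the three regimes become $1<a<2$, $a=2$ and $a>2$, and asked how operator-scaling random fields arise from particle systems. All these proofs use the independence of the particles, which gives a closed equation for the Laplace functional.

Our aim is to show that these limits do not depend on independence. The closest earlier result is that of Birkner and Zähle [3], who treated the occupation time of a site when the branching rate depends on the state. Their particles still move independently, so the first moments obey a linear equation. For nonlinear $g$ that equation is lost, and the diffusion constant itself has to be constructed.

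What is needed is a Boltzmann–Gibbs principle: the fluctuations of any local observable should be a multiple of those of the density. Proofs of such principles usually rely on an explicit invariant measure [6, 8], on duality [2], or on closeness to a product measure [10]. See [19] for branching with weak competition. None of these tools is available for (1.1), whose equilibria have long-range correlations.

Section 2 states the results. Section 3 studies the difference between two coupled copies of the system, and Section 4 proves the theorems.

The descendants of one extra particle move with clocks that depend on the whole configuration, and such walks need not obey the usual heat kernel bounds [9]. We do not try to identify the environment they see. We show instead that positive and negative perturbations annihilate efficiently, even at densities far below the size of the natural fluctuations. A small perturbation therefore remembers only its coarse density. At most scales that density is locally constant, and the perturbation can then be exchanged for a weak change of the birth rate, whose effect is linear.

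Several ingredients are borrowed. The coupling is the basic one of [1, 13], and comparison with equilibria of nearby densities is used as in Rezakhanlou [18]. Lemma 3.2 adapts the duality estimate of Pierre and Schmitt [17]. The use of Girsanov's formula for a weak perturbation follows Lebowitz and Rost [11].

The letters $c,C$ denote positive constants that may change from line to line. They are uniform for densities in compact subsets of $(0,\infty)$.

## 2. Main results

Call $f$ *local* if $|f(\zeta)-f(\eta)|\le C\sum_{x\in V}|\zeta(x)-\eta(x)|$ for some finite set $V$. Examples are $\eta(0)$, $g(\eta(0))$ and every bounded function of finitely many sites. Let $P_t$ be the semigroup. An *i.i.d. start* of density $\rho$ has independent identically distributed coordinates with mean $\rho$ and finite variance.

**Theorem 2.1.** *For each $\rho>0$ there is a translation invariant stationary law $\nu_\rho$ of mean $\rho$, to which the system converges from every i.i.d. start of density $\rho$. For local $f$, put $\Phi_f(\rho)=\nu_\rho(f)$. Then*
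$$
\|P_tf-\Phi_f(\rho)\|_{L^2(\nu_\rho)}\le C(1+t)^{-(a-1)/2}.
$$
*If $a\le2$, then $\Phi_f$ is continuously differentiable on $(0,\infty)$.*

We write $\Phi_g$ and $\Phi_\sigma$ for the functions belonging to $g(\eta(0))$ and $\sigma(\eta(0))$. Put
$$
D=\Phi_g'(\rho)\in[c_1,c_2]\quad(a\le 2),\qquad q=(2\pi)^{-d}\int_{\mathbb R^d}\mathrm e^{-\psi_0(z)}\,dz .
$$
In the next four theorems $\rho>0$ is arbitrary, $f$ is local, and the initial law is either i.i.d. of density $\rho$ or $\nu_\rho$. We call such a system *admissible*. Define
$$
X_n^f(t)=\frac1{F_n}\int_0^{nt}\big(f(\eta_s)-\Phi_f(\rho)\big)\,ds,\tag{2.1}
$$
and write $X_n$ when $f(\eta)=\eta(0)$. Convergence takes place in $C[0,\infty)$, and $W$ is a standard Brownian motion.

**Theorem 2.2.** *Let $a>2$ and $F_n^2=n$. Then $X_n^f\Rightarrow s_fW$, where $s_f^2=\lim_n\mathrm{Var}_{\nu_\rho}X_n^f(1)$. This limit is positive for $f(\eta)=\eta(0)$.*

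**Theorem 2.3.** *Let $a=2$ and $F_n^2=n\log n$. Then*
$$
X_n^f\Rightarrow\Phi_f'(\rho)\,\frac{\sqrt{q\,\Phi_\sigma(\rho)}}{D}\,W .
$$

**Theorem 2.4.** *Let $1<a<2$ and $F_n^2=n^{3-a}$. Then*
$$
X_n^f\Rightarrow\Phi_f'(\rho)\Big(\frac{q\,\Phi_\sigma(\rho)}{D^a(a-1)(2-a)(3-a)}\Big)^{1/2}\xi .
$$
*For an i.i.d. start, $\xi$ is the sub-fractional Brownian motion with covariance*
$$
s^{3-a}+t^{3-a}-\tfrac12\big[(s+t)^{3-a}+|t-s|^{3-a}\big].
$$
*Under $\nu_\rho$, $\xi$ is the standard fractional Brownian motion of index $(3-a)/2$.*

**Theorem 2.5 (Boltzmann–Gibbs principle).** *If $1<a\le2$, then $X_n^f-\Phi_f'(\rho)X_n\to0$ in probability, uniformly on compact time intervals.*

The same mechanism identifies the equilibrium on large scales. For $v\in[0,\infty)^d$ let $[0,v]=\prod_k[0,v_k]$.

**Theorem 2.6.** *Let $1<a\le2$ and let $\eta$ have law $\nu_\rho$. The finite-dimensional distributions of*
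$$
n^{-(a+1)/2}\sum_{x:\ n^{-H}x\in[0,v]}(\eta(x)-\rho)
$$
*converge to those of a centered Gaussian field $Y$ with*
$$
\mathbb E\,Y(v)Y(v')=\frac{\Phi_\sigma(\rho)}{2D(2\pi)^d}\int_{\mathbb R^d}\frac{\widehat{1_{[0,v]}}(z)\,\overline{\widehat{1_{[0,v']}}(z)}}{\psi_0(z)}\,dz .\tag{2.2}
$$

**Remark 2.1.** (1) For linear $g$ and $\sigma$, Theorem 2.4 gives the covariance of [12, Theorem 2.3] without degeneration. By Theorem 2.5, all sites and all observables share one limit process when $a\le2$.

(2) The field $Y$ is operator-scaling: $Y(t^H\cdot)$ has the law of $t^{(a+1)/2}Y$. For $\psi_0=\sum|z_k|^{\alpha_k}$, (2.2) is up to a constant the covariance formula of the field $Y_1$ of [12]. For simple random walk in $d=3,4$, $Y$ is the Gaussian free field integrated over boxes. For independently moving particles see Zähle [20].

(3) We do not treat the age-dependent degeneration of [12], nor the quadratically growing $\sigma$ allowed in [3].

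We close this section with notation and standard facts. Put $\gamma=(a-1)/2$ and $\varepsilon_t=t^{-\gamma}$. Let $\Delta\phi=p*\phi-\phi$ and $p_t=\mathrm e^{t\Delta}1_0$, and set
$$
\Theta_{s,t}=\int_s^tp_r\,dr,\qquad G=\Theta_{0,\infty},\qquad G_\ell=\int_0^\infty\mathrm e^{-r/\ell}p_r\,dr,\qquad J_\ell=G_\ell/\ell .
$$
Thus $\Delta\Theta_{s,t}=p_t-p_s$, and $J_\ell$ is a probability kernel with $\Delta J_\ell=(J_\ell-1_0)/\ell$. Let $\chi_\ell$ be the uniform law on $\Lambda_\ell=\{x:|x_k|\le\ell^{1/\alpha_k}\text{ for all }k\}$, and put
$$
N_\ell=\int_0^\ell(1+r)^{1-a}\,dr,\qquad\omega_\ell=N_\ell(\log\ell)^2/\ell .
$$
For $a\le2$, the quantity $\omega_\ell$ equals $\varepsilon_\ell^2$ up to logarithmic factors.

By (1.3), $\psi(z)\asymp\sum_k|z_k|^{\alpha_k}$ on $[-\pi,\pi]^d$. Fourier inversion and the truncation inequality give, for some $K_0$,
$$
\begin{gathered}p_t\le C(1+t)^{-a},\qquad t^ap_t(0)\to q,\qquad p_t\ge ct^{-a}\text{ on }\Lambda_{t/K_0}\ \ (t\ge K_0),\\ p_s(\Lambda_t^c)\le Cs/t\ \ (t\ge1).\end{gathered}\tag{2.3}
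$$
Consequently
$$
\|G_\ell\|_2^2\le CN_\ell\quad(\ell\ge1),\qquad\lim_{K\to\infty}\sup_{\ell\ge1}\|\chi_{K\ell}-\chi_{K\ell}*J_\ell\|_1=0.\tag{2.4}
$$

The system is built in the usual way from independent Poisson random measures (cf. [1, 14]). A point $(t,w)$ produces its jump, birth or death when $w$ is below the current rate. Copies driven by the same measures are called *coupled*, and coupling preserves order. Configurations with $\langle\eta,J_1\rangle<\infty$ are reached from finite ones by monotone limits, and so are the martingale identities used below. Since $p*J_1\le2J_1$, the semigroup preserves the functions that are Lipschitz for the norm $\langle|\eta|,J_1\rangle$.

We write $\Gamma(F)$ for the sum, over all transitions, of the rate times the squared increment of $F$. Shifts are denoted by $\tau_x$ and the filtration by $\mathcal F_t$. For a translation invariant random field $\delta$, we abbreviate $\mathbb E|\delta(0)|$ to $\mathbb E|\delta|$ and $J_\ell*\delta$ to $J_\ell\delta$.

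## 3. Discrepancies of coupled systems

Let $\zeta$ and $\eta$ be coupled, and put $\delta=\zeta-\eta$. We regard $|\delta(x)|$ as a number of *discrepancies* at $x$, carrying the sign of $\delta(x)$. By (1.2) they evolve as follows.

- Each jumps with law $p$, at a variable rate in $[c_1,c_2]$.
- Each splits in two and dies at equal rates, which are at most $c_2/2$.
- One that lands on a site of the opposite sign is removed, together with one occupant of that site. We call this an *annihilation*.

The discrepancy involved in an event is chosen uniformly at its site, so descendants are well defined. For a translation invariant pair, $\mathbb E\delta_t^+$ and $\mathbb E\delta_t^-$ each decrease by the mean number of annihilations per site.

For a local $f$ depending on $V$, let $\kappa_{s,t}=\sum_{x\in V}\Theta_{c_1s,c_2t}(\cdot-x)$. For $t\ge1$,
$$
\|\kappa_{s,t}\|_1\le Ct,\qquad\|\kappa_{0,t}\|_2^2\le CN_t,\qquad\|\kappa_{t,3t}\|_\infty\le Ct^{1-a}.
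$$

**Lemma 3.1.** *For $0\le s<t$,*
$$
\Big|\int_s^t\big(P_rf(\zeta)-P_rf(\eta)\big)\,dr\Big|\le C\langle|\zeta-\eta|,\kappa_{s,t}\rangle.\tag{3.1}
$$

**Proof.** The function $\phi_r=\Theta_{c_1(s-r)^+,\,c_2(t-r)}(\cdot-x)$ satisfies $\partial_r\phi_r+b\Delta\phi_r\le-c_11_{\{r>s\}}1_x$ for every $b\in[c_1,c_2]$. Hence $\langle|\delta_r|,\phi_r\rangle+c_1\int_s^{r\vee s}|\delta_{r'}(x)|\,dr'$ is a supermartingale. Sum over $x\in V$. $\square$

**Lemma 3.2.** *Let $F=\sum_x\phi(x)f\circ\tau_x$ with $\phi$ summable. For every translation invariant law $\mu$ of mean $\rho$,*
$$
\int_t^\infty\mu(\Gamma(P_sF))\,ds\le C\int_{2c_1t}^\infty\min\big\{\|\phi\|_2^2,\ (1+s)^{-a}\|\phi\|_1^2\big\}\,ds.\tag{3.2}
$$
*For an i.i.d. start and $t,\ell\ge1$,*
$$
\frac1t\int_0^t\mathrm{Var}(\chi_\ell\zeta_s)\,ds\le C\ell^{1-a}.\tag{3.3}
$$

**Proof.** Start from two configurations that differ by one particle, and let $m_s\ge0$ be the mean discrepancy. Then $\partial_sm=\Delta j$ with $c_1m\le j\le c_2m$. Put $\tilde\phi=|\phi|*1_V$, $k(z)=\sum_x\tilde\phi(x)\tilde\phi(x+z)$ and $K_s=G*k*p_{2c_1(t-s)^+}$.

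For $s<t$,
$$
\frac d{ds}\langle m,K_s*m\rangle=-2\langle m,k*p_{2c_1(t-s)}*(j-c_1m)\rangle\le0 .
$$
For $s>t$ the derivative is $-2\langle m,k*j\rangle\le-2c_1\langle m,k*m\rangle$. Thus $\int_t^\infty\langle m_s,k*m_s\rangle\,ds\le K_0(0)/(2c_1)$, which is bounded by the right side of (3.2).

The extra particle changes $P_sF$ by at most $C\langle m_s,\tilde\phi\rangle$. A birth or death at $x$ is one such change, and a jump from $x$ is the difference of two. All occur at a total rate of at most $C\eta(x)$. By translation invariance we may move $x$ to the origin and sum over the translates of $\tilde\phi$ instead. This bounds $\mu(\Gamma(P_sF))$ by averages of $C\eta(0)\langle m_s,k*m_s\rangle$, and proves (3.2).

For (3.3), take $F=\langle\zeta,\chi_\ell\rangle$ and use
$$
\mathrm{Var}\,F(\zeta_s)=\mathrm{Var}\,P_sF(\zeta_0)+\int_0^s\mathbb E\,\Gamma(P_{s-r}F)(\zeta_r)\,dr .
$$
By (3.2), the last term has integral at most $Ct\ell^{1-a}$ over $s\in[0,t]$. For the first term, apply the Efron–Stein inequality and empty each site one particle at a time. The argument above bounds its integral over $s$ by $C\,\mathbb E\zeta_0(0)^2\,\ell^{1-a}$. $\square$

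The next lemma is the basic estimate. Its error $\omega_\ell$ is much smaller than $\varepsilon_\ell$ when $a\le2$.

**Lemma 3.3.** *There are $c,K,\ell_0$ such that, for every translation invariant coupled pair with finite means, all $s\ge0$ and all $\ell\ge\ell_0$,*
$$
\mathbb E\delta^+_{s+K\ell}\le(1-c)\,\mathbb E\delta_s^++c\,\mathbb E(\chi_\ell\delta_s)^++C\omega_\ell.\tag{3.4}
$$

**Proof.** Take $s=0$. Suppose that a translate of $\Lambda_\ell$ contains at least $n\ge\ell^a\omega_\ell$ discrepancies of each sign. Mark $n$ of each sign, let $\xi^\pm_s$ be their descendants, and put $\xi=\xi^++\xi^-$. Let $\mathcal N$ count the annihilations before time $K\ell$ that involve a marked discrepancy. We show that, conditionally on $\mathcal F_0$,
$$
\mathbb E\mathcal N\ge cn .
$$
This suffices. Indeed, tile $\mathbb Z^d$ by such boxes and take $n$ maximal in each. Every annihilation is counted at most twice, so the mean number per site is at least $c\,\mathbb E\min(\chi_\ell\delta_0^+,\chi_\ell\delta_0^-)-C\omega_\ell$. The minimum equals $\chi_\ell\delta_0^+-(\chi_\ell\delta_0)^+$, which gives (3.4).

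*Step 1: a pair functional.* Fix $K\ge1$ so that $L=2c_1K\ell\ge\max(4c_2,8K_0)\ell$. For $s\le K\ell$ put
$$
\Theta_s=\Theta_{2c_2(\ell-s)^+,\ 2c_1(K\ell-s)},\qquad\mathcal W_s=\langle\xi_s^+,\Theta_s*\xi_s^-\rangle .
$$
By (2.3), $\mathcal W_0\ge cn^2\ell^{1-a}$, while $\mathcal W_{K\ell}=0$. For $b\in[2c_1,2c_2]$ we have $\partial_s\Theta_s+b\Delta\Theta_s\ge0$ off the origin. Opposite signs never share a site, so jumps and branching give $\mathcal W$ a nonnegative drift.

View an annihilation as a jump to a site $z$ followed by a removal. The removal matters only if it involves a marked discrepancy, and it lowers $\mathcal W$ by at most $\Theta_s*\xi_{s-}(z)+G(0)$. It remains to bound this potential.

*Step 2: the potential.* Let $C_*$ be a large constant, and let $\lambda=c_*/N_\ell$ with $c_*$ small in terms of $C_*$. There is a nonnegative solution of
$$
\phi=G_L*\mu,\qquad\mu=\lambda1_0+C_*(\phi^2+p*\phi^2),\qquad\|\mu\|_1\le2\lambda .
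$$
It is obtained by monotone iteration from $\phi=0$. The bound on $\mu$ is preserved because $\|\phi\|_2\le\|G_L\|_2\|\mu\|_1$ and $8C_*\lambda\|G_L\|_2^2\le1$. Put
$$
v_s=\mathrm e^{c_2(K\ell-s)/L}\,p_{c_1(\ell-s)^+/2}*\phi .
$$
Then $0\le v_s\le1$. Since $\Delta\phi=\phi/L-\mu$, Jensen's inequality gives, for $b\in[c_1,c_2]$ and $C_*$ large,
$$
\partial_sv+b\Delta v\le-2c_2(v^2+p*v^2).
$$
Now use $\mathrm e^y\le1+y+y^2$ for $|y|\le1$, and $(v(x)-v(y))^2\le v(x)^2+v(y)^2$. It follows that $\exp V_s(z)$ is a supermartingale for each $z$, where $V_s(z)=\langle\xi_s,v_s(\cdot-z)\rangle$.

By (2.3), $V_0(z)\le x_*/2$ with $x_*=Cn\lambda\ell^{1-a}$. Also $\sum_zV_0(z)\le Cx_*\ell^a$. Let $\tau$ be the first time at which $\sup_zV_s(z)>x_*$. The maximal inequality for $\mathrm e^{V(z)}-1$, summed over $z$, gives
$$
\mathbb P(\tau\le K\ell)\le C\ell^a\,\frac{x_*\mathrm e^{x_*/2}}{\mathrm e^{x_*}-1}.
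$$
This tends to zero as $\ell\to\infty$, uniformly in $n$, because $x_*\ge c(\log\ell)^2$.

Finally, $\Theta_s\le\mathrm e\,p_{c_1(\ell-s)^+/2}*G_L\le\mathrm e\,v_s/\lambda$. So, up to and including time $\tau$,
$$
\sup_z\Theta_s*\xi_s(z)+G(0)\le\Pi:=Cn\ell^{1-a}.
$$

*Step 3: stopping.* We have $n\ge c\ell$. The total marked mass at time $\tau\wedge K\ell$ therefore has second moment at most $4n^2+Cn\ell\le Cn^2$. Stopping $\mathcal W$ at this time gives
$$
cn^2\ell^{1-a}\le C\,\Pi\,n\,\mathbb P(\tau\le K\ell)^{1/2}+\Pi\,\mathbb E\mathcal N .
$$
For large $\ell$ this yields $\mathbb E\mathcal N\ge cn$. $\square$

**Lemma 3.4.** *Let $m(t)=\mathbb E|\delta_t|$ for a pair as in Lemma 3.3. For $\ell\ge\ell_0$,*
$$
\mathbb E|J_\ell(\delta_t-\delta_0)|\le\frac C\ell\int_0^tm(s)\,ds+C\omega_\ell.\tag{3.5}
$$
*Moreover, there is $\beta\in(0,1]$ such that, for $t\ge t_0\ge\ell_0$,*
$$
m(t)\le C\big[(t_0/t)^\beta m(0)+\mathbb E|J_{t_0}\delta_0|+\omega_{t_0}\big].\tag{3.6}
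$$

**Proof.** The drift of $J_\ell\delta$ has mean modulus at most $C\|\Delta J_\ell\|_1m\le Cm/\ell$. Its martingale part has variance at most $C\|J_\ell\|_2^2\int_0^tm\le C\omega_\ell\,\ell^{-1}\int_0^tm$. This gives (3.5).

Add (3.4) to its analogue for $\delta^-$, at scale $K_1\ell$. By (2.4), $\mathbb E|\chi_{K_1\ell}\delta_s|\le\mathbb E|J_\ell\delta_s|+m(s)/2$ when $K_1$ is large. With new constants,
$$
m(s+K\ell)\le(1-c)m(s)+\mathbb E|J_\ell\delta_s|+C\omega_\ell .
$$
For $\ell\ge t_0$ we have $J_\ell=(t_0/\ell)J_{t_0}+(1-t_0/\ell)J_\ell*J_{t_0}$. Hence $\mathbb E|J_\ell\delta_0|\le\mathbb E|J_{t_0}\delta_0|$.

Put $t_k=B^kt_0$, $m_k=m(t_k)$, $\bar m_k=t_k^{-1}\int_0^{t_k}m$ and $e=\mathbb E|J_{t_0}\delta_0|+\omega_{t_0}$. Taking $s=t_k$ and $K\ell=t_{k+1}-t_k$, and using (3.5), we get
$$
m_{k+1}\le(1-c)m_k+C\bar m_k/B+Ce,\qquad\bar m_{k+1}\le\bar m_k/B+m_k .
$$
For large $B$, the quantity $Z_k=m_k+c\bar m_k/2$ satisfies $Z_{k+1}\le(1-c/2)Z_k+Ce$. This proves (3.6). $\square$

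**Lemma 3.5.** *The laws $\nu_\rho$ of Theorem 2.1 exist. For $0\le u\le\rho/2$ there are coupled systems $\eta^{\rho-u}\le\eta^\rho\le\eta^{\rho+u}$ with these marginals, jointly stationary in space and time. The following hold.*

*(1) If an admissible $\zeta$ of density $\rho$ is coupled with them in a translation invariant way, then for $t\ge2$*
$$
\mathbb E(\zeta_t-\eta_t^{\rho+u})^++\mathbb E(\eta_t^{\rho-u}-\zeta_t)^+\le C\min\{\varepsilon_t,\varepsilon_t^2/u\}+C\omega_t.\tag{3.7}
$$
*(2) For local $f$, for $F$ as in Lemma 3.2 and for every $n\ge1$,*
$$
\|P_tf-\Phi_f(\rho)\|_{L^2(\nu_\rho)}\le C\varepsilon_{1+t},\qquad\mathrm{Var}_{\nu_\rho}F\le C\big(n\|\phi\|_2^2+n^{1-a}\|\phi\|_1^2\big).\tag{3.8}
$$
*(3) If $a\le2$, $\xi=\eta^{\rho+u}-\eta^{\rho-u}$ and $\ell^{1-a}\le u$, then*
$$
\mathbb E(J_\ell\xi)^2\le Cu^2.\tag{3.9}
$$

**Proof.** Start three coupled systems from ordered Poisson fields, and take a weak limit point of the Cesàro means of their joint law. It is translation invariant. It is stationary by the Lipschitz property of the semigroup. By (3.3), the means are preserved and each marginal satisfies (3.3).

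(1) Let $m^+(s)=\mathbb E(\zeta_s-\eta_s^{\rho+u})^+$. We use only that both systems satisfy (3.3). Since $(y-u)^+\le\min\{|y|,y^2/u\}$, integrating (3.4) over $s\in[t,2t]$ with $\ell=t/K'$ gives
$$
m^+(2t)\le\frac{CK}{K'}\,m^+(t)+C_{K'}\big(\min\{\varepsilon_t,\varepsilon_t^2/u\}+\omega_t\big).
$$
Choose $K'$ so that the first coefficient is at most $2^{-a-1}$, and iterate. The other term of (3.7) is symmetric. The case $u=0$ shows that all limit points of density $\rho$ coincide and attract every i.i.d. start. This defines $\nu_\rho$.

(2) Apply (1) to independent initial configurations of law $\nu_\rho$. It gives $P_tF\to\nu_\rho(F)$ in $L^1$, and so in $L^2$ by uniform integrability. Hence $\mathrm{Var}_{\nu_\rho}(P_tF)=\int_t^\infty\nu_\rho(\Gamma(P_sF))\,ds$, and (3.2) applies.

(3) Let $k=J_\ell*J_\ell$. The quantity $\mathbb E[\xi(0)(G_r*k*\xi)(0)]$ is constant in time. Computing its derivative, with $\Delta G_r=J_r-1_0$, gives
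$$
c_1\mathbb E[\xi(0)(k*\xi)(0)]\le c_2\,\mathbb E[\xi(0)(J_r*k*\xi)(0)]+Cu\,\|G*k\|_\infty .
$$
The last term bounds the quadratic variation, and $\|G*k\|_\infty\le C\ell^{1-a}$. By (3.3), the spectral measure of $\xi-2u$ has no atom at the origin. So the expectation on the right tends to $4u^2$ as $r\to\infty$. $\square$

The ordered coupling shows that $\Phi_f$ is Lipschitz and that the difference quotients of $\Phi_g$ lie in $[c_1,c_2]$.

From now until the end of this section, $1<a\le2$. For an interval $I$ write
$$
\Psi_I=\frac1{|I|}\int_IP_sf\,ds,\qquad\Psi_T=\Psi_{[T,2T]} .
$$

We next perturb the birth rate. Put $\varsigma=(\sigma\wedge1)/2$. The second moment bound for $\nu_\rho$ gives $\Phi_\varsigma(\rho)\ge c$. Let $A$ and $\ell$ be large, and set
$$
T=A^2\ell,\qquad L=A^{8/\gamma}T .
$$
Let $v$ be a field with $|v|\le1$, known at the beginning of a time interval of length $\ell$. The system is *controlled by $v$* if, during that interval, the birth rate at $y$ is
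$$
\tfrac12\sigma(\eta(y))+\frac{v(y)}{\ell\,\Phi_\varsigma(\rho)}\,\varsigma(\eta(y)).
$$
Suppose that coupled systems $\eta',\eta''$ are controlled by $v',v''$ on $[0,\ell]$. The drift of $|\delta(y)|$ then acquires a term of at most $C\ell^{-1}(|v'(y)-v''(y)|+|\delta(y)|)$. The supersolution of Lemma 3.1 and Gronwall's inequality give
$$
\mathbb E\big[|\Psi_T(\eta'_\ell)-\Psi_T(\eta''_\ell)|\,\big|\,\mathcal F_0\big]\le C\big\langle|\eta_0'-\eta_0''|+|v'-v''|,\ \kappa\big\rangle,\qquad\kappa=\kappa_{T,3T}/T.\tag{3.10}
$$
Here $\|\kappa\|_1\le C$, and $\kappa(\Lambda_{AT}^c)\le C/A$ by (2.3).

For real $v$, let $Q(\eta,v)$ be the change in $\mathbb E_\eta\Psi_T(\eta_\ell)$ caused by the control $v1_{\Lambda_{AT}}$.

**Lemma 3.6.** *There is a function $Q'(\eta)$, with mean $d=\nu_\rho(Q')$ satisfying $|d|\le C$, such that for $0<\bar v\le\varepsilon_TA^{-2}$*
$$
\nu_\rho\Big(\sup_{|v|\le\bar v}|Q(\cdot,v)-vQ'|\Big)\le CA^4\bar v^2/\varepsilon_T,\qquad\|P_LQ'-d\|_{L^1(\nu_\rho)}\le CA^{-2}.\tag{3.11}
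$$

**Proof.** Let $M$ be the compensated sum of the births in $\Lambda_{AT}$, each weighted by $2\varsigma/(\sigma\ell\Phi_\varsigma)$. The density $Z$ of the controlled law satisfies $dZ=vZ_-\,dM$. Since $\varsigma^2/\sigma\le1/4$, there is a deterministic bound
$$
\langle M\rangle_\ell\le C|\Lambda_{AT}|/\ell\le CA^4\varepsilon_T^{-2}.
$$
Thus $Z_\ell-1-vM_\ell=v\int_0^\ell(Z_--1)\,dM$ has $L^2$ norm at most $CA^4v^2\varepsilon_T^{-2}$, for every initial configuration. Set $Q'(\eta)=\mathbb E_\eta[M_\ell\Psi_T(\eta_\ell)]$. The first inequality now follows from the Cauchy–Schwarz inequality and $\|\Psi_T-\Phi_f\|_{L^2(\nu_\rho)}\le C\varepsilon_T$.

By (3.10), $|Q(\eta,v)|\le C|v|$, and so $|d|\le C$. Also by (3.10), $Q(\cdot,v)$ is Lipschitz with weight $C\kappa$. Applying (3.7) to two independent equilibrium starts gives
$$
\|P_LQ(\cdot,v)-\nu_\rho(Q(\cdot,v))\|_{L^1}\le C\varepsilon_L=CA^{-8}\varepsilon_T .
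$$
Take $v=\varepsilon_TA^{-6}$, divide by $v$, and use the first inequality. $\square$

**Lemma 3.7.** *For local $f$, the function $\Phi_f$ is continuously differentiable. Suppose that $\Phi_f'(\rho)=0$ and that $u$ is small. Let $\zeta_0$ be jointly translation invariant with the triple of Lemma 3.5, and let $\eta_0^{\rho-u}\le\zeta_0\le\eta_0^{\rho+u}$. If the left endpoint and the length of $I$ are both at least $u^{-0.95/\gamma}$, then*
$$
\mathbb E|\Psi_I(\zeta_0)-\Psi_I(\eta^\rho_0)|\le Cu\,(\log1/u)^{-1/4}.
$$

**Proof.** For now $f$ is any local function. Put
$$
A=\exp\sqrt{\log1/u},\qquad s_i=u^{-0.8/\gamma}A^{(2+8/\gamma)i},
$$
and let $i_*$ be the last index with $s_{i_*}\le u^{-0.9/\gamma}$. Then $i_*\asymp\sqrt{\log1/u}$.

Take $w\in[u^{5/4},u]$. Let $\zeta$ be coupled with the triple $\eta^{\rho-w},\eta=\eta^\rho,\eta^{\rho+w}$ and lie between its outer members. Put $\delta=\zeta-\eta$. For $i\le i_*$ and all $t$, using (3.9) for the last bound,
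$$
\omega_{s_i}\le w/A,\qquad w\le u^{0.1}\varepsilon_{s_i},\qquad\mathbb E|\delta_t|\le2w,\qquad\mathbb E(J_{s_i}\delta_t)^2\le Cw^2.\tag{3.12}
$$

*Step 1: one scale.* Fix $t\ge s_{i_*}$ and $i<i_*$. Use Lemma 3.6 with $\ell=s_i/A$, so that $T=T_i=As_i$ and $L=s_{i+1}/A$. Call its constant $d_i$; it does not depend on $w$ or $\zeta$. Put
$$
t'=t-\ell-L,\qquad U=U_i=J_{s_{i+1}}\delta_{t'},\qquad e_i=\mathbb E|J_{s_i}\delta_t-J_{s_{i+1}}\delta_t| .
$$
We claim that
$$
\mathbb E\Big|\mathbb E[\Psi_T(\zeta_t)-\Psi_T(\eta_t)\mid\mathcal F_{t'}]-d_iU(0)\Big|\le C(e_i+wA^{-\beta}).\tag{3.13}
$$
Let $\hat U$ be $U$ truncated to $[-Aw,Aw]$. By (3.12), $\mathbb E|U-\hat U|\le Cw/A$.

(a) *Exchange $\zeta$ for a controlled system.* Let $\zeta'$ agree with $\eta$ up to time $t-\ell$, and let it be controlled by $\hat U$ on $[t-\ell,t]$. Then $\mathbb E|\zeta'_s-\eta_s|\le Cw$ for all $s$. The control adds to $\zeta'-\eta$ the source
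$$
\frac{\hat U(y)}{\ell\Phi_\varsigma}\int_{t-\ell}^t\varsigma(\zeta'_s(y))\,ds .
$$
By (3.8), this differs from $\hat U(y)$ by at most $CAw(w+\ell^{-\gamma/2})\le Cw/A$ in $L^1$. The remaining drift and the martingale part are estimated as in (3.5). Hence
$$
\mathbb E|J_{s_i}(\zeta_t'-\eta_t)-J_{s_i}\hat U|\le Cw/A .
$$
Next, $\|J_{s_i}*J_{s_{i+1}}-J_{s_{i+1}}\|_1\le2s_i/s_{i+1}$, so $\mathbb E|J_{s_i}U-U|\le Cw/A$. By (3.5), $\mathbb E|J_{s_{i+1}}\delta_t-U|\le Cw/A$. Together these give
$$
\mathbb E|J_{s_i}(\zeta_t-\zeta_t')|\le e_i+Cw/A .
$$
Apply (3.6) to the pair $(\zeta,\zeta')$ from time $t$ on, with $t_0=s_i$. We obtain
$$
\mathbb E|\Psi_T(\zeta_t)-\Psi_T(\zeta_t')|\le C(e_i+wA^{-\beta}).
$$

(b) *Make the control constant.* For $y\in\Lambda_{AT}$ we have $|\mathrm e^{i\langle z,y\rangle}-1|\le C\min\{1,(AT\psi(z))^{1/2}\}$. Therefore
$$
|\mathrm e^{i\langle z,y\rangle}-1|\,\frac{1+s_i\psi(z)}{1+s_{i+1}\psi(z)}\le C\Big(\frac{s_i}{s_{i+1}}+\Big(\frac{AT}{s_{i+1}}\Big)^{1/2}\Big)\le\frac CA .
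$$
The spectral representation of $\delta_{t'}$ and (3.12) give $\mathbb E|U(y)-U(0)|\le Cw/A$ on $\Lambda_{AT}$. By (3.10), replacing the control $\hat U$ by $\hat U(0)1_{\Lambda_{AT}}$ changes $\Psi_T(\zeta'_t)$ by at most $Cw/A$ in $L^1$.

(c) *Linearize.* Given $\mathcal F_{t-\ell}$, the mean effect of this last control is $Q(\eta_{t-\ell},\hat U(0))$. By (3.11) and (3.12), it differs from $\hat U(0)Q'(\eta_{t-\ell})$ by at most $CA^6w^2/\varepsilon_T\le Cw/A$ in $L^1$. Conditioning on $\mathcal F_{t'}$ gives $\hat U(0)P_LQ'(\eta_{t'})$. By (3.11) again, this is within $CAw\cdot A^{-2}$ of $d_i\hat U(0)$ in $L^1$. This proves (3.13).

*Step 2: averaging over scales.* The multipliers $x_i=(1+s_i\psi)^{-1}$ decrease in $i$, so $\sum_i(x_i-x_{i+1})^2\le x_0^2$. Hence $\sum_ie_i^2\le\mathbb E(J_{s_0}\delta_t)^2\le Cw^2$. Averaging (3.13) gives
$$
\frac1{i_*}\sum_{i<i_*}\mathbb E\Big|\mathbb E[\Psi_{T_i}(\zeta_t)-\Psi_{T_i}(\eta_t)-d_iU_i(0)\mid\mathcal F_0]\Big|\le Cw(\log1/u)^{-1/4}.\tag{3.14}
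$$

*Step 3: the slope.* Take $\zeta=\eta^{\rho\pm w}$ in (3.14). Then $\mathbb EU_i(0)=\pm w$, so
$$
\frac1{i_*}\sum_{i<i_*}\Big|\frac{\Phi_f(\rho\pm w)-\Phi_f(\rho)}{\pm w}-d_i\Big|\le C(\log1/u)^{-1/4}.
$$
Thus all these difference quotients with $w\in[u^{5/4},u]$ lie within $C(\log1/u)^{-1/4}$ of one another. Along $u,u^{5/4},u^{25/16},\dots$ the errors form a geometric series. So the quotients converge, locally uniformly in $\rho$, and $\Phi_f$ is $C^1$. Moreover,
$$
\frac1{i_*}\sum_{i<i_*}|d_i-\Phi_f'(\rho)|\le C(\log1/u)^{-1/4}.
$$

If $\Phi_f'(\rho)=0$, we may therefore delete $d_iU_i(0)$ from (3.14). Take $w=u$ and average over $t\in I$. For each $i$, the resulting expression and $\Psi_I(\zeta_0)-\Psi_I(\eta_0)$ are both averages of $P_sf(\zeta_0)-P_sf(\eta_0)$ over $s$. The two averaging measures differ by at most $CT_i/|I|\le Cu^{0.05/\gamma}$ in total variation, and the integrand has $L^1$ norm at most $Cu$. The lemma follows. $\square$

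**Lemma 3.8.** *If $\Phi_f'(\rho)=0$ and $\zeta$ is admissible, then for large $r$*
$$
\sup_{s\ge r}\mathbb E|\Psi_r(\zeta_s)-\Phi_f(\rho)|\le C\varepsilon_r(\log r)^{-1/8}.\tag{3.15}
$$

**Proof.** Let $u=\varepsilon_r(\log r)^{1/8}$. Couple $\zeta$ with the triple of Lemma 3.5, using independent initial data. At a time $s\ge r/2$, truncate $\zeta_s$ sitewise to the interval $[\eta_s^{\rho-u},\eta_s^{\rho+u}]$. By (3.7), this changes it by at most $C\varepsilon_r(\log r)^{-1/8}$ per site in mean. Lemma 3.7 now gives
$$
\mathbb E|\Psi_I(\zeta_s)-\Psi_I(\eta^\rho_s)|\le C\varepsilon_r(\log r)^{-1/8}
$$
for $I=[r,2r]$ and for $I=[r/2,3r/2]$.

First take $\zeta$ stationary, $s=r/2$ and the second interval. Conditioning on $\zeta_0$ bounds $\|\Psi_r-\Phi_f\|_{L^1(\nu_\rho)}$ as required. The first interval then gives (3.15) in general. $\square$

## 4. Proofs of the main results

Theorem 2.1 is contained in Lemmas 3.5 and 3.7. Write $\bar f=f-\Phi_f(\rho)$ and $\bar\Psi_L=\Psi_L-\Phi_f(\rho)$. Below, $\zeta$ is an admissible system, $\eta$ is a stationary system coupled with it, and
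$$
S_T=\int_0^T\bar f(\eta_s)\,ds .
$$
By (3.7), for $a\ge2$,
$$
\mathbb E\int_0^{nt}|f(\zeta_s)-f(\eta_s)|\,ds=o(F_n).\tag{4.1}
$$
So in those cases the initial law is immaterial. For $a\le2$ the same integral over $[0,T]$ is $O(T^{1-\gamma})$.

**Proof of Theorem 2.2.** We use the theorem of Peligrad and Utev [16]. A centered, square integrable, stationary ergodic sequence whose partial sums satisfy $\sum_nn^{-3/2}\|\mathbb E[S_n\mid\mathcal F_0]\|_{L^2}<\infty$ obeys the invariance principle, with variance $\lim\mathbb ES_n^2/n$.

Here ergodicity follows from (3.8), which also gives $\|\mathbb E[S_n\mid\mathcal F_0]\|_{L^2}\le C\int_0^n(1+s)^{-\gamma}ds$. The series converges because $\gamma>1/2$. Non-integer times cause no difficulty, since $\max_{k\le n}\int_k^{k+1}|\bar f(\eta_s)|\,ds=o(\sqrt n)$ in probability.

Let $f(\eta)=\eta(0)$. In the proof of Lemma 3.2 we have $\partial_sm\ge-c_2m$. So a birth at the origin at a time $s\le n-1$ raises $\mathbb E[S_n\mid\mathcal F_s]$ by at least a positive constant. Hence $\mathbb ES_n^2\ge c(n-1)\Phi_\sigma(\rho)$. $\square$

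From now on $1<a\le2$. Put $B_L=L^{-1}\int_L^{2L}\int_0^rP_s\bar f\,ds\,dr$. Since $\mathcal LB_L=\bar\Psi_L-\bar f$,
$$
\int_s^t\bar f(\zeta_r)\,dr=M_t-M_s+B_L(\zeta_s)-B_L(\zeta_t)+\int_s^t\bar\Psi_L(\zeta_r)\,dr,\tag{4.2}
$$
where $M$ is a martingale. By (3.1), $\mathbb E(M_t-M_s)^2\le C(t-s)N_L$. By (3.8), $\|B_L\|_{L^2(\nu_\rho)}\le CL^{1-\gamma}$. Taking $L=T$, and then using the coupling, we get for $T\ge2$
$$
\|S_T\|_{L^2}\le CF_T,\qquad\mathbb E\Big|\int_0^T\bar f(\zeta_s)\,ds\Big|\le CF_T.\tag{4.3}
$$

**Tightness for $a<2$.** In equilibrium, (4.3) and Kolmogorov's criterion suffice, because $3-a>1$.

For an i.i.d. start, fix a small $\theta$ and a large $K$, and put $u=K\varepsilon_n$. Replace $\zeta$ by $\eta=\eta^\rho$ before time $\theta n$. At that time, truncate $\zeta$ between $\eta^{\rho-u}$ and $\eta^{\rho+u}$, and let the result evolve. By (3.7), the mean of the uniform change in $X_n^f$ on $[0,t]$ is at most
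$$
C\theta^{1-\gamma}+Ct\theta^{-2\gamma}/K+o(1).
$$
The increments of the modified process are bounded by those of the equilibrium process, plus those of
$$
CF_n^{-1}\sum_{x\in V}\int_0^{nt}(\eta_s^{\rho+u}-\eta_s^{\rho-u})(x)\,ds .
$$
This is a difference of tight equilibrium processes plus a fixed multiple of $Kt$. Letting $K\to\infty$ and then $\theta\to0$ proves tightness.

**Tightness for $a=2$.** Extend $\eta$ to negative times and consider the martingale $t\mapsto\mathbb E[S_T\mid\mathcal F_t]$. Its jumps are bounded by (3.1). Use Rosenthal's inequality together with $\nu_\rho(\eta(0)^2)<\infty$. The increment over $[-T,T]$ then has $L^4$ norm at most $C(TN_T)^{1/2}$.

For $r\ge T$, the increment over $[-2r,-r]$ has $L^4$ norm at most $Cr^{1/2}$, because $\|\kappa_{r,3r}\|_2\le C$. By (3.8) its $L^2$ norm is at most $CTr^{-1/2}$. Its $L^{5/2}$ norm is therefore at most $CT^{3/5}r^{-1/10}$. Summing over $r=2^jT$ gives, for $T\ge1$,
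$$
\|\bar\Psi_T\|_{L^{5/2}(\nu_\rho)}\le C\varepsilon_T,\qquad\|S_T\|_{L^{5/2}}\le C(TN_T)^{1/2}.\tag{4.4}
$$
Kolmogorov's criterion applies to the polygonal interpolation at integer times. The interpolation error is negligible, as in Theorem 2.2.

**Proof of Theorem 2.5.** Subtract $\Phi_f'(\rho)\eta(0)$ from $f$, so that $\Phi_f'(\rho)=0$. By tightness it is enough to show that
$$
\mathbb E\Big|\int_0^n\bar f(\zeta_s)\,ds\Big|=o(F_n).\tag{4.5}
$$

*The case $a<2$.* Use (4.2) on $[L,n]$ with $L=\theta n$, and use (4.3) on $[0,L]$. For $s\ge L$, (3.7) gives $\mathbb E|B_L(\zeta_s)|\le CL^{1-\gamma}$. By (3.15), the last term of (4.2) is $o(n\varepsilon_n)=o(F_n)$. So the upper limit of the left side of (4.5), divided by $F_n$, is at most $C(\theta^{1-a/2}+\theta^{1-\gamma})$. Let $\theta\to0$.

*The case $a=2$.* By (4.1) we may work in equilibrium. Take $L=2^{j_*}\in[n,2n)$ in (4.2). All terms except the martingale are $O(\sqrt n)$ in $L^2$. It remains to prove that $\nu_\rho(\Gamma(B_L))=o(\log n)$.

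Up to two terms with bounded $\nu_\rho(\Gamma(\cdot))$, the function $B_L$ is the sum over $0\le j<j_*$ of
$$
B^{(j)}=\int_{2^j}^{2^{j+1}}P_s\bar f\,ds=2^j\bar\Psi_{2^j}.
$$
Interpolating between (3.15) and (4.4) gives $\|B^{(j)}\|_{L^2}=o(2^{j/2})$. By (3.8),
$$
\|\mathcal LB^{(j)}\|_{L^2}=\|P_{2^{j+1}}\bar f-P_{2^j}\bar f\|_{L^2}\le C2^{-j/2}.
$$
Hence
$$
\nu_\rho(\Gamma(B^{(j)}))=-2\nu_\rho(B^{(j)}\mathcal LB^{(j)})\longrightarrow0 .
$$
For $j\le j'$, (3.1) bounds the cross term of $B^{(j)}$ and $B^{(j')}$ by
$$
C\|\kappa_{2^j,2^{j+1}}\|_1\|\kappa_{2^{j'},2^{j'+1}}\|_\infty\le C2^{j-j'}.
$$
These two facts and the Cauchy–Schwarz inequality give $\nu_\rho(\Gamma(B_L))=o(j_*)$. $\square$

In the remaining proofs let
$$
h(\eta)=g(\eta(0))-\Phi_g(\rho)-D(\eta(0)-\rho),
$$
so that $\Phi_h(\rho)=\Phi_h'(\rho)=0$. We write $h_s(x)$ for $h$ evaluated at the configuration at time $s$, shifted by $x$.

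**Proof of Theorems 2.3 and 2.4.** By Theorem 2.5 it suffices to treat $X_n$. Take first an i.i.d. start. For $\lambda>0$ let
$$
R_\lambda=\int_0^\infty\mathrm e^{-\lambda r/n}p_{Dr}\,dr,\qquad\text{so that}\qquad(\lambda/n-D\Delta)R_\lambda=1_0 .
$$
Let $M^\lambda$ be the martingale part of $\langle\zeta_s-\rho,R_\lambda\rangle$. Integration by parts gives
$$
F_n\int_0^\infty\lambda\mathrm e^{-\lambda t}X_n(t)\,dt=\langle\zeta_0-\rho,R_\lambda\rangle+\int_0^\infty\mathrm e^{-\lambda s/n}dM_s^\lambda+\int_0^\infty\mathrm e^{-\lambda s/n}\langle h_s,\Delta R_\lambda\rangle\,ds.\tag{4.6}
$$
The first term has variance $O(N_n)=o(F_n^2)$. Since $\|\Delta R_\lambda\|_1\le2/D$, the last term is $o(F_n)$ in $L^1$. This follows from (4.5), (4.3) and translation invariance.

The martingales in (4.6) have bounded jumps. Particle jumps contribute $O(n\langle R_\lambda,-\Delta R_\lambda\rangle)=O(n)$ to their brackets, which is negligible. Branching contributes
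$$
\sum_yR_\lambda(y)R_{\lambda'}(y)\int_0^\infty\mathrm e^{-(\lambda+\lambda')s/n}\sigma(\zeta_s(y))\,ds=\frac{n\,\Phi_\sigma(\rho)}{\lambda+\lambda'}\langle R_\lambda,R_{\lambda'}\rangle+o(F_n^2)
$$
in $L^1$, by (4.3). By (2.3),
$$
\frac n{F_n^2}\langle R_\lambda,R_{\lambda'}\rangle\longrightarrow\begin{cases}qD^{-2},&a=2,\\[2pt] qD^{-a}\displaystyle\int_0^\infty\!\!\int_0^\infty\mathrm e^{-\lambda r-\lambda'r'}(r+r')^{-a}\,dr\,dr',&a<2.\end{cases}
$$
The martingale central limit theorem shows that the Laplace transforms of $X_n$ converge jointly to Gaussian variables. By (4.3), $\mathbb E|X_n(t)|\le C(1+t)$. So these transforms identify every limit point of the tight sequence $X_n$.

Inverting the transforms, the limit covariance is $q\Phi_\sigma D^{-2}(s\wedge t)$ for $a=2$. For $a<2$ it is
$$
q\Phi_\sigma D^{-a}\int_0^sdr\int_0^tdr'\int_0^{r\wedge r'}(r+r'-2y)^{-a}\,dy .
$$
Evaluating the integral gives the covariance in Theorem 2.4.

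For the equilibrium start with $a=2$, use (4.1). For $a<2$, compare the increments $X_n(t_0+\cdot)-X_n(t_0)$ of the coupled i.i.d. and stationary systems. By (3.7), their uniform distance on $[0,t]$ has mean at most $Ctt_0^{-\gamma}$. The stationary increments have the law of the stationary $X_n$. As $t_0\to\infty$, the increments of sub-fractional Brownian motion converge in law to fractional Brownian motion. This completes the proof. $\square$

**Proof of Theorem 2.6.** We work in equilibrium and first show that
$$
\mathbb E\Big|\int_0^{nt}\langle h_s,\phi\rangle\,ds\Big|=o(n^{(a+1)/2}),\tag{4.7}
$$
uniformly over bounded $t$ and over $\phi$ with $\|\phi\|_1\le Cn^{a-1}$ and $\|\phi\|_\infty\le C/n$.

Apply (4.2) with $L=\theta n$ to the translates of $h$, and sum against $\phi$. By (3.1), the martingale has variance at most $CnL^2\|\phi\|_2^2\le C\theta^2n^{a+1}$. By (3.8), the boundary terms have $L^2$ norm at most $C\theta n^{(a+1)/2}$. By (3.15), the last term is $o(n^a\varepsilon_n)=o(n^{(a+1)/2})$. Letting $\theta\to0$ gives (4.7).

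Now let $\varphi$ be a finite linear combination of the indicators $1_{[0,v]}$, and put $\varphi_n(x)=\varphi(n^{-H}x)$. Fix a new small $\theta$ and set
$$
\phi_s=p_{Ds}*J_{\theta n}*J_{\theta n}*\varphi_n .
$$
By (2.3) and (3.8), the variance of $\langle\eta_0-\rho,\varphi_n-\phi_0\rangle$, divided by $n^{a+1}$, is small for small $\theta$, uniformly in large $n$. We have
$$
\langle\eta_0-\rho,\phi_0\rangle=\langle\eta_{-nt}-\rho,\phi_{nt}\rangle+M+\int_0^{nt}\langle h_{-s},\Delta\phi_s\rangle\,ds,
$$
where $M$ is the terminal value of a martingale with bounded jumps.

The first term has variance at most $Ct^{1-a}n^{a+1}$, by (2.3) and (3.8). For fixed $\theta$, both $\Delta\phi_s$ and $n\Delta^2\phi_s$ satisfy the bounds required in (4.7). Since $\partial_s\Delta\phi_s=D\Delta^2\phi_s$, an integration by parts shows that the last term is $o(n^{(a+1)/2})$.

Particle jumps contribute $O(\|\phi_0\|_2^2)=O(n^a)$ to the bracket of $M$. By the decay of correlations in (3.8), branching contributes
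$$
\Phi_\sigma(\rho)\int_0^{nt}\|\phi_s\|_2^2\,ds+o(n^{a+1})
$$
in $L^1$. Finally, by (1.3) and dominated convergence,
$$
n^{-a-1}\int_0^\infty\|p_{Ds}*\varphi_n\|_2^2\,ds\longrightarrow\frac1{(2\pi)^d}\int_{\mathbb R^d}\frac{|\widehat\varphi(z)|^2}{2D\psi_0(z)}\,dz .
$$
Apply the martingale central limit theorem, and then let $t\to\infty$ and $\theta\to0$. This gives (2.2). $\square$

## References

1. E. D. Andjel, Invariant measures for the zero range process, *Ann. Probab.* 10 (1982).
2. M. Ayala, G. Carinci, F. Redig, Quantitative Boltzmann Gibbs principles via orthogonal polynomial duality, arXiv:1712.08492.
3. M. Birkner, I. Zähle, A functional CLT for the occupation time of a state-dependent branching random walk, *Ann. Probab.* 35 (2007).
4. T. Bojdecki, L. G. Gorostiza, A. Talarczyk, Limit theorems for occupation time fluctuations of branching systems I: Long-range dependence, *Stochastic Process. Appl.* 116 (2006).
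5. T. Bojdecki, L. G. Gorostiza, A. Talarczyk, Limit theorems for occupation time fluctuations of branching systems II: Critical and large dimensions, *Stochastic Process. Appl.* 116 (2006).
6. T. Brox, H. Rost, Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities, *Ann. Probab.* 12 (1984).
7. J. T. Cox, D. Griffeath, Occupation times for critical branching Brownian motions, *Ann. Probab.* 13 (1985).
8. P. Gonçalves, M. Jara, Scaling limits of additive functionals of interacting particle systems, arXiv:1103.3722.
9. O. Gurel-Gurevich, Y. Peres, O. Zeitouni, Localization for controlled random walks and martingales, *Electron. Commun. Probab.* 19 (2014).
10. M. Jara, O. Menezes, Non-equilibrium fluctuations of interacting particle systems, arXiv:1810.09526.
11. J. L. Lebowitz, H. Rost, The Einstein relation for the displacement of a test particle in a random environment, *Stochastic Process. Appl.* 54 (1994).
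12. Y. Li, Y. Xiao, Occupation time fluctuations of weakly degenerate branching systems, arXiv preprint (2011).
13. T. M. Liggett, Coupling the simple exclusion process, *Ann. Probab.* 4 (1976).
14. T. M. Liggett, F. Spitzer, Ergodic theorems for coupled random walks and other systems with locally interacting components, *Z. Wahrsch. Verw. Gebiete* 56 (1981).
15. P. Miłoś, Occupation time fluctuations of Poisson and equilibrium finite variance branching systems, arXiv:math/0512414.
16. M. Peligrad, S. Utev, A new maximal inequality and invariance principle for stationary sequences, *Ann. Probab.* 33 (2005).
17. M. Pierre, D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, *SIAM J. Math. Anal.* 28 (1997).
18. F. Rezakhanlou, Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$, *Comm. Math. Phys.* 140 (1991).
19. T. Tendron, Non-equilibrium fluctuations for a spatial logistic branching process with weak competition, arXiv:2409.05269.
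20. I. Zähle, Renormalizations of branching random walks in equilibrium, *Electron. J. Probab.* 7 (2002).
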